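\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,dsfont,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\1}{\mathds{1}}
\newcommand{\s}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\Ks}{\overline{\mathbb K}}
\newcommand{\ext}[1]{\overline{\mathcal #1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\infl}{\mathrm{infl}}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}
\newcommand{\Bim}{\text{-}\mathrm{Bim}}
\renewcommand{\Vec}{\mathrm{Vec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{repmain}{Theorem \ref{Thm:Main}}
\newtheorem*{repcrit}{Theorem \ref{Thm:Criterion}}
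\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Invertible Fusion Categories via Matrix Units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sanford and Snyder proved that the Morita classes of invertible multi-fusion
categories over a field $\bb K$ form a group isomorphic to $H^3(\bb K;\bb G_m)$,
and that each class contains a Galois-twisted category of graded vector spaces.
We give a short proof, valid over every field. Over the separable closure, an
invertible multi-fusion category becomes a category of matrices, and its
associator, evaluated on Galois translates of the matrix units, is a
$3$-cocycle. Galois descent for vector spaces shows that this cocycle is a
coboundary exactly when the category is Morita trivial. The whole classification
follows formally from this one criterion.
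\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A central simple algebra over a field $\bb K$ turns into a matrix algebra over
the separable closure $\Ks$. Comparing its matrix units with their Galois
translates produces a $2$-cocycle, and this identifies the Brauer group with
$H^2(\bb K;\bb G_m)$. One categorical level higher, algebras are replaced by
multi-fusion categories. Such a category $\s C$ is \emph{invertible} when some
Deligne product $\s C\boxtimes\s D$ is Morita equivalent to $\Vec_{\bb K}$, and
the role of the Brauer group is played by the group $\Inv(\bb K)$ of Morita
classes of invertible multi-fusion categories.

This group was determined by Sanford and Snyder \cite[Thms 3.6 and 5.9]{SS}.
To a finite Galois extension $\bb L/\bb K$ with group $G$ and a cocycle
$\omega\in Z^3(G;\bb L^\times)$ they attach a fusion category
$\Vec_{\bb L}^\omega(G)$ over $\bb K$, which we recall in Section
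\ref{Sec:Examples}. Our purpose is to give a simpler proof of their theorem.

\begin{repmain}
Let $\bb K$ be any field. Each category $\Vec_{\bb L}^\omega(G)$ is invertible,
and $\omega\mapsto[\Vec_{\bb L}^\omega(G)]$ induces a homomorphism
$\psi_{\bb L}:H^3(G;\bb L^\times)\to\Inv(\bb K)$. These homomorphisms are
compatible with inflation, and the resulting map
\[\Psi:H^3(\bb K;\bb G_m)\longrightarrow\Inv(\bb K)\]
is an isomorphism.
\end{repmain}

The proof in \cite{SS} treats multiplicativity, compatibility with inflation,
surjectivity and injectivity by four separate arguments. It develops an
operation of categorical inflation, and it uses Drinfeld centers, the structure
theory of graded fusion categories, and the theorem of Eilenberg and Mac Lane on
the Teichm\"uller cocycle \cite{EM}. A second argument, outlined in
\cite[\S6]{SS}, applies a spectral sequence to Galois descent for the Morita
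$3$-groupoid. We will need none of these tools.

Instead we imitate the argument for algebras. Say that $\s C$ has \emph{matrix
type} if each block $\1_x\otimes\ext C\otimes\1_y$ of its base extension to
$\Ks$ has a single simple object. Counting simple objects shows that invertible
categories have matrix type. The simple objects then multiply like matrix units,
and a choice of isomorphisms witnessing this, which we call a \emph{frame},
turns the associator into a Galois $3$-cocycle. These cocycles visibly multiply
under $\boxtimes$, and $\Vec_{\bb L}^\omega(G)$ has a frame whose cocycle is the
inflation of $\omega$. The only thing left to prove is the following.

\begin{repcrit}
A multi-fusion category of matrix type, equipped with any frame, is Morita
equivalent to $\Vec_{\bb K}$ if and only if the cocycle of the frame is trivial
in $H^3(\bb K;\bb G_m)$.
\end{repcrit}

In particular, we never have to check that the cohomology class is independent
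of the frame, or that it is a Morita invariant. Both facts come out at the end.

The ingredients have a history. Frames are a categorical version of the factor
sets of Brauer and Noether \cite[Ch II]{Jac}, and extracting a $3$-cocycle from
an associator goes back to S\'inh \cite{Sinh}. The closest precedent for Theorem
\ref{Thm:Criterion} is in the work of Etingof and Gelaki \cite[\S3.4]{EG}, who
show that a class in $H^3$ obstructs the descent of a semisimple category, and
who carry out the descent by taking invariant morphisms between Galois-stable
objects. We apply their mechanism to one row of $\ext C$. The monoidal functor
to bimodules that results is of the kind used by Hayashi \cite{Hay} and Ostrik
\cite{Ost}. The statement of Theorem \ref{Thm:Main} and the categories
$\Vec_{\bb L}^\omega(G)$ are due to Sanford and Snyder. Our contribution is the
reduction of their theorem to a count of simple objects and a single descent of
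vector spaces.

Section \ref{Sec:Prelim} collects standard facts on Galois cohomology, base
extension and Morita equivalence. In Section \ref{Sec:Cocycles} we define frames
and compute their cocycles. In Section \ref{Sec:Triviality} we prove Theorem
\ref{Thm:Criterion} and deduce Theorem \ref{Thm:Main}. Section
\ref{Sec:Comparison} compares the argument with the earlier ones.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{Galois cohomology}

Fix a field $\bb K$ and a \emph{separable} closure $\Ks$, and put
$\Gamma=\Gal(\Ks/\bb K)$. A function from $\Gamma^n$ to a set is locally
constant exactly when it factors through $(\Gamma/U)^n$ for some open normal
subgroup $U$. The group $H^3(\bb K;\bb G_m)$ is computed by locally constant
cochains with values in $\Ks^\times$. It is the colimit, under inflation, of the
groups $H^3(\Gal(\bb L/\bb K);\bb L^\times)$ for finite Galois subextensions
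$\bb L\subseteq\Ks$ \cite[Ch I, \S2.2, Prop 8]{Serre}.

\begin{lemma}[Speiser]\label{Lem:Speiser}
If $\Gamma$ acts semilinearly on a $\Ks$-vector space $V$, with open
stabilizers, then $V^\Gamma\otimes_{\bb K}\Ks\to V$ is an isomorphism.
\end{lemma}

The version for finite Galois extensions is \cite[Lem 2.3.8]{GS}. Applying it to
each $V^U$ and taking the union gives the version above.

\subsection{Multi-fusion categories and base extension}\label{Sec:BaseExt}

Algebras and modules are finite dimensional. For a $\bb K$-algebra $R$ we write
$R\Mod$ for its left modules, $R\Bim$ for the monoidal category of left
$R\otimes_{\bb K}R^{\mathrm{op}}$-modules under $\otimes_R$, and
$\overline R=R\otimes_{\bb K}\Ks$. Recall that $R$ is \emph{separable} if it is
projective as a bimodule, or equivalently if $\overline R$ is a product of
matrix algebras over $\Ks$.

We use the definition of \cite{SS}: a \emph{multi-fusion category} over $\bb K$
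is a nonzero rigid monoidal $\bb K$-linear category, with bilinear tensor
product, whose underlying category is equivalent to $R\Mod$ for a separable
algebra $R$. It is \emph{fusion} if $\1$ is simple. Nothing is assumed about the
characteristic of $\bb K$ or about the Drinfeld center.

Let $\s M\simeq R\Mod$ with $R$ separable. Its \emph{base extension} $\ext M$
has as objects the pairs $(X,e)$ with $X\in\s M$ and $e$ an idempotent in
$\End(X)\otimes_{\bb K}\Ks$, and
\[\Hom\big((X,e),(Y,e')\big)=e'\big(\Hom_{\s M}(X,Y)\otimes_{\bb K}\Ks\big)e\,.\]
We identify $X$ with $(X,\id)$. The following facts are immediate from this
description.
\begin{enumerate}[(a)]
\item We have $\ext M\simeq\overline R\Mod$. So $\ext M$ is finite semisimple,
its simple objects have endomorphism algebra $\Ks$, and each of them is a
summand of a simple object of $\s M$.
\item The action of $\Gamma$ on $\Ks$ gives a strict action on $\ext M$ by
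semilinear functors, written $V\mapsto{}^gV$ and $f\mapsto{}^gf$. Objects and
morphisms of $\s M$ are fixed, and every object and morphism of $\ext M$ has an
open stabilizer.
\item Rigid monoidal structures and module structures extend $\Ks$-bilinearly,
and the extensions commute strictly with $\Gamma$, associators included.
\item The formula $(X,e)\boxtimes(Y,e')=(X\boxtimes Y,e\otimes e')$ is
$\Gamma$-equivariant and identifies $\overline{\s M\boxtimes\s N}$ with the
Deligne product of $\ext M$ and $\ext N$ over $\Ks$. Its simple objects are the
$S\boxtimes T$, one for each pair of simple objects.
\end{enumerate}
We suppress unitors, and usually associators, as coherence and (c) allow.

\subsection{Morita equivalence}

A \emph{finite} category is one equivalent to $R\Mod$ for some algebra $R$.
Balanced tensor products of finite module categories exist over any field
\cite{DSS}, and they are associative and unital. Two multi-fusion categories are
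\emph{Morita equivalent}, written $\s C\sim\s D$, if there is a finite
$\s C$-$\s D$-bimodule category that is invertible for this product. This is an
equivalence relation compatible with $\boxtimes$, and $\Inv(\bb K)$ is the group
of units in the commutative monoid of equivalence classes.

We need just one further fact from Morita theory. It is well known (compare
\cite[Prop 4.2]{ENO}), and we include a proof because the field is arbitrary.

\begin{lemma}\label{Lem:Trivial}
A multi-fusion category $\s C$ satisfies $\s C\sim\Vec_{\bb K}$ if and only if
there is a $\bb K$-linear monoidal equivalence $\s C\simeq B\Bim$ for a nonzero
separable algebra $B$.
\end{lemma}

\begin{proof}
Let $\s M\simeq B\Mod$ be an invertible $\s C$-$\Vec_{\bb K}$-bimodule. Then
$-\boxtimes_{\s C}\s M$ is a $2$-equivalence from finite right $\s C$-module
categories to finite categories, and it sends $\s C$ to $\s M$. Comparing right
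exact endofunctors gives $\s C\simeq B\Bim$. As $\s C$ is nonzero and
semisimple, $B$ is nonzero and projective as a bimodule.

Conversely, let $\s C=B\Bim$, and let $\s M$ and $\s N$ be the categories of
left and right $B$-modules. Then $\otimes_{\bb K}$ gives a bimodule equivalence
$\s M\boxtimes\s N\simeq\s C$. It follows that
$\s P=\s N\boxtimes_{\s C}\s M\simeq R\Mod$ satisfies
$\s M\boxtimes\s P\simeq\s M$ and $\s P\boxtimes\s P\simeq\s P$. By the first
equivalence $B\otimes R$ is semisimple and its center has the dimension of
$Z(B)$, so $R$ is central simple. By the second $[R]^2=[R]$ in $\Br(\bb K)$.
Hence $\s P\simeq\Vec_{\bb K}$, and $\s M$ is invertible.
\end{proof}

The bimodules $\s M$ and $\s N$ in this proof are module categories of separable
algebras, so it makes no difference if one allows only such bimodules in the
definition of $\sim$.

\section{Galois cocycles from associators}\label{Sec:Cocycles}

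\subsection{Matrix units}

Let $\s C$ be a multi-fusion category. The algebra $\End_{\ext C}(\1)$ is
commutative, so $\1=\bigoplus_x\1_x$ with pairwise non-isomorphic simple
summands $\1_x=(\1,e_x)$. We call the indices $x$ the \emph{points} of $\s C$.
They are permuted by $\Gamma$, through ${}^ge_x=e_{gx}$. As in
\cite[\S4.3]{EGNO}, the idempotents $e_x$ give a decomposition
\[\ext C=\bigoplus_{x,y}\ext C_{xy}\,,\qquad
\ext C_{xy}=\1_x\otimes\ext C\otimes\1_y\,.\]
The product $\ext C_{xy}\otimes\ext C_{y'z}$ lies in $\ext C_{xz}$ and vanishes
for $y\neq y'$. Duality exchanges $\ext C_{xy}$ and $\ext C_{yx}$, and
$g\in\Gamma$ carries $\ext C_{xy}$ to $\ext C_{gx,gy}$.

\begin{definition}
The category $\s C$ has \emph{matrix type} if every $\ext C_{xy}$ has exactly
one simple object up to isomorphism. We denote a choice of this object by
$S_{xy}$.
\end{definition}

\begin{example}\label{Eg:Bim}
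Let $\s C\simeq B\Bim$ with $B$ separable, and write
$\overline B=\prod_x\End_{\Ks}(m_x)$, where the $m_x$ are the simple
$\overline B$-modules. Then $\ext C\simeq\overline B\Bim$ has matrix type, with
$S_{xy}=\Hom_{\Ks}(m_y,m_x)$. For the action of $\s C$ on $B\Mod$ we have
$S_{xy}\otimes m_y\cong m_x$. Also ${}^gm_x\cong m_{gx}$, because $m_x$ is the
only simple module not killed by $\1_x$.
\end{example}

\begin{lemma}\label{Lem:MatrixType}
A product $\s C\boxtimes\s D$ has matrix type if and only if both factors do.
In particular, every invertible multi-fusion category has matrix type.
\end{lemma}

\begin{proof}
The points of $\s C\boxtimes\s D$ are pairs of points. The number of simple
objects in the block indexed by $(x,x')$ and $(y,y')$ is the product of the
numbers for $\ext C_{xy}$ and $\ext D_{x'y'}$, and a product of two nonnegative
integers is $1$ only when both are. For the last claim, apply Lemma
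\ref{Lem:Trivial} and Example \ref{Eg:Bim} to
$\s C\boxtimes\s D\sim\Vec_{\bb K}$.
\end{proof}

\begin{lemma}\label{Lem:MatrixUnits}
If $\s C$ has matrix type, then $S_{xy}\otimes S_{yz}\cong S_{xz}$.
\end{lemma}

\begin{proof}
The dual of $S_{zy}$ is simple, so it is $S_{yz}$. Therefore
$\Hom(S_{yz}\otimes S_{zy},\1)\cong\End(S_{yz})$ is one dimensional. The only
simple object of $\ext C_{yy}$ is $\1_y$, so $S_{yz}\otimes S_{zy}\cong\1_y$,
and by symmetry $S_{zy}\otimes S_{yz}\cong\1_z$. Thus
$-\otimes S_{yz}:\ext C_{xy}\to\ext C_{xz}$ is an equivalence, and so it
preserves simplicity.
\end{proof}

\subsection{Frames}

\begin{definition}
Let $\s C$ have matrix type. A \emph{frame} consists of a point $x$, simple
objects $E_g\in\ext C_{x,gx}$, and isomorphisms
\[\mu_{g,h}:E_g\otimes{}^gE_h\longrightarrow E_{gh}\,,\]
where $E_g$ and $\mu_{g,h}$ are locally constant functions of $g,h\in\Gamma$.
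The \emph{cocycle} of the frame is the function $\omega:\Gamma^3\to\Ks^\times$
defined by
\begin{equation}\label{Eqn:Omega}
\mu_{g,hk}\circ(\id\otimes{}^g\mu_{h,k})\circ\alpha
\;=\;\omega(g,h,k)\;\mu_{gh,k}\circ(\mu_{g,h}\otimes\id)\,,
\end{equation}
where $\alpha$ is the associator.
\end{definition}

This makes sense because both composites are isomorphisms from
$(E_g\otimes{}^gE_h)\otimes{}^{gh}E_k$ to the simple object $E_{ghk}$.

\begin{lemma}\label{Lem:Frames}
Let $\s C$ and $\s D$ have matrix type.
\begin{enumerate}[(i)]
\item The category $\s C$ has a frame.
\item The cocycle $\omega$ of a frame is a locally constant $3$-cocycle.
Multiplying $\mu$ by a locally constant $2$-cochain $\tau$ multiplies $\omega$
by the coboundary $\delta\tau$.
\item If $\s C$ and $\s D$ have frames with cocycles $\omega$ and $\omega'$,
then $\s C\boxtimes\s D$ has a frame with cocycle $\omega\omega'$.
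\end{enumerate}
\end{lemma}

\begin{proof}
(i) Pick any $x$ and put $E_g=S_{x,gx}$. Since stabilizers are open, the pair of
objects $(E_g\otimes{}^gE_h,\,E_{gh})$ is a locally constant function of
$(g,h)$. The two objects are isomorphic by Lemma \ref{Lem:MatrixUnits}. Choose
one isomorphism for each pair that occurs.

(ii) Every term of \eqref{Eqn:Omega} is locally constant. The five bracketings
of $E_g\otimes{}^gE_h\otimes{}^{gh}E_k\otimes{}^{ghk}E_l$ give five isomorphisms
to $E_{ghkl}$, and comparing them around the pentagon gives
\[\omega(gh,k,l)\,\omega(g,h,kl)
=\omega(g,h,k)\,\omega(g,hk,l)\,g\big(\omega(h,k,l)\big)\,.\]
The last factor arises from applying the semilinear functor ${}^g(-)$ to
\eqref{Eqn:Omega}. Replacing $\mu$ by $\tau\mu$ in \eqref{Eqn:Omega} multiplies
$\omega(g,h,k)$ by
$g(\tau(h,k))\,\tau(g,hk)\,\tau(gh,k)^{-1}\tau(g,h)^{-1}$.

(iii) Take $E_g\boxtimes E'_g$ and $\mu_{g,h}\boxtimes\mu'_{g,h}$, and use that
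$\boxtimes$ is $\Ks$-bilinear.
\end{proof}

\subsection{Galois-twisted graded vector spaces}\label{Sec:Examples}

Let $\bb L\subseteq\Ks$ be a finite Galois extension of $\bb K$ with group $G$.
The simple objects of $\bb L\Bim$ are the bimodules $\bb L_a$ for $a\in G$,
where $\bb L_a$ is $\bb L$ with the actions $l\cdot v\cdot l'=l\,v\,a(l')$.
There are isomorphisms
\[\nu_{a,b}:\bb L_a\otimes_{\bb L}\bb L_b\to\bb L_{ab}\,,\qquad
v\otimes w\mapsto v\,a(w)\,.\]
For $\omega\in Z^3(G;\bb L^\times)$, the category $\Vec_{\bb L}^\omega(G)$ of
\cite[\S3.1]{SS} is $\bb L\Bim$ with the associator $\alpha$ for which
\begin{equation}\label{Eqn:Twisted}
\nu_{a,bc}\circ(\id\otimes\nu_{b,c})\circ\alpha
\;=\;\omega(a,b,c)\cdot\nu_{ab,c}\circ(\nu_{a,b}\otimes\id)\,,
\end{equation}
with $\omega(a,b,c)$ acting on $\bb L_{abc}$ from the left. Its unit is simple,
and its simple objects are invertible with endomorphism algebra $\bb L$, so it
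is a fusion category over $\bb K$.

\begin{lemma}\label{Lem:Examples}
The category $\s C=\Vec_{\bb L}^\omega(G)$ has matrix type, and it has a frame
whose cocycle is the inflation of $\omega$ to $\Gamma$.
\end{lemma}

\begin{proof}
The primitive idempotents of $\bb L\otimes_{\bb K}\Ks$ are the $e_\sigma$ for
$\sigma\in G$, characterized by
$(l\otimes1)e_\sigma=(1\otimes\sigma(l))e_\sigma$. So the points of $\s C$ are
the elements of $G$, and ${}^ge_\sigma=e_{\bar g\sigma}$, where
$\bar g=g|_{\bb L}$. The left action identifies $\End(\bb L_a)$ with $\bb L$, so
the simple objects of $\ext C$ are the summands
$\1_\sigma\otimes\bb L_a=(\bb L_a,e_\sigma)$. On such a summand, $l\in\bb L$
acts from the left as the scalar $\sigma(l)$ and from the right as
$\sigma a(l)$. Hence the summand lies in $\ext C_{\sigma,\sigma a}$, and every
block has exactly one simple object.

Take the point $1\in G$ and put $E_g=(\bb L_{\bar g},e_1)\in\ext C_{1,\bar g}$.
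Then ${}^gE_h=(\bb L_{\bar h},e_{\bar g})$, so $E_g\otimes{}^gE_h$ is the
summand of $\bb L_{\bar g}\otimes\bb L_{\bar h}$ cut out by $e_1$ on the left.
Let $\mu_{g,h}$ be the restriction of $\nu_{\bar g,\bar h}$ to it. Since $\nu$
is fixed by $\Gamma$, the map ${}^g\mu_{h,k}$ is a restriction of
$\nu_{\bar h,\bar k}$. Restricting \eqref{Eqn:Twisted} to the summand cut out by
$e_1$ therefore gives \eqref{Eqn:Omega}, with the scalar
$\omega(\bar g,\bar h,\bar k)$.
\end{proof}

\section{Detecting Morita triviality}\label{Sec:Triviality}

\begin{theorem}\label{Thm:Criterion}
Let $\s C$ be a multi-fusion category of matrix type, and let $(x,E,\mu)$ be any
frame, with cocycle $\omega$. Then $\s C\sim\Vec_{\bb K}$ if and only if
$[\omega]=1$ in $H^3(\bb K;\bb G_m)$.
\end{theorem}

Both directions are about a nonzero object $W$ carrying a locally constant
family of isomorphisms $u_g:E_g\otimes{}^gW\to W$ such that
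\begin{equation}\label{Eqn:Descent}
u_g\circ(\id\otimes{}^gu_h)\;=\;u_{gh}\circ(\mu_{g,h}\otimes\id)\,.
\end{equation}
A Morita trivialization supplies such an object, which forces $\omega$ to be
trivial. In the other direction, we build such an object and descend its
endomorphism algebra.

\begin{proof}
Suppose first that $\s C\sim\Vec_{\bb K}$, so that $\s C\simeq B\Bim$ by Lemma
\ref{Lem:Trivial}. Let $W=m_x$ be the simple object of $\overline{B\Mod}$ from
Example \ref{Eg:Bim}. Then $E_g\otimes{}^gW\cong W$. Choose isomorphisms $u_g$
that depend only on the object $E_g\otimes{}^gW$, so that they are locally
constant. As $W$ is simple, the two sides of \eqref{Eqn:Descent} differ by a
locally constant $2$-cochain. By Lemma \ref{Lem:Frames}(ii) we can absorb this
cochain into $\mu$ without changing $[\omega]$, and so we assume that
\eqref{Eqn:Descent} holds. Now simplify the isomorphism
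\[u_g\circ(\id\otimes{}^gu_h)\circ(\id\otimes\id\otimes{}^{gh}u_k)\]
by applying \eqref{Eqn:Descent} twice. Starting with the left pair of factors,
or with the right pair, we obtain respectively
\[u_{ghk}\circ\big(\mu_{gh,k}(\mu_{g,h}\otimes\id)\otimes\id_{{}^{ghk}W}\big)
\quad\text{and}\quad
u_{ghk}\circ\big(\mu_{g,hk}(\id\otimes{}^g\mu_{h,k})\otimes\id_{{}^{ghk}W}\big).\]
These are equal and nonzero, so $\omega=1$.

Conversely, suppose that $[\omega]=1$. By Lemma \ref{Lem:Frames}(ii) we may
rescale $\mu$ so that $\omega=1$. We will construct a monoidal equivalence
$\s C\simeq B\Bim$ in three steps.

\smallskip
\emph{Step 1: the object $W$.} Choose an open normal subgroup $U$ such that $E$
and $\mu$ factor through $\Gamma/U$. Let $X_0\in\s C$ be the direct sum of the
simple objects of $\s C$, and put
\[W\;=\;\bigoplus_{k\in\Gamma/U}E_k\otimes X_0\;\in\;\bigoplus_y\ext C_{xy}\,.\]
Since $E_1\cong\1_x$ and $X_0$ contains every simple object of $\ext C$, every
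$S_{xy}$ occurs in $W$. Define $u_g:E_g\otimes{}^gW\to W$ on the summand indexed
by $k$ to be
\[\mu_{g,k}\otimes\id:\;E_g\otimes{}^gE_k\otimes X_0\longrightarrow
E_{gk}\otimes X_0\,.\]
This is a locally constant family of isomorphisms. On the summand indexed by
$k$, equation \eqref{Eqn:Descent} is equation \eqref{Eqn:Omega} with $\omega=1$,
tensored with $X_0$. So \eqref{Eqn:Descent} holds.

\smallskip
\emph{Step 2: an equivalence over $\Ks$.} For $X\in\ext C$ put
$F(X)=\Hom(W,W\otimes X)$. The product
\[F(X)\times F(Y)\to F(X\otimes Y)\,,\qquad f*f'=(f\otimes\id_Y)\circ f'\,,\]
is natural and associative, with unit $\id_W$. Hence $A=F(\1)=\End(W)$ is a
$\Ks$-algebra, and $F:\ext C\to A\Bim$ is a lax monoidal functor. We claim that
it is a monoidal equivalence.

Write $W\cong\bigoplus_yT_y\otimes_{\Ks}S_{xy}$, with nonzero multiplicity
spaces $T_y$. Then $A=\prod_y\End(T_y)$, and
\[F(S_{yz})\;=\;\Hom(T_z,T_y)\otimes_{\Ks}\Hom(S_{xz},S_{xy}\otimes S_{yz})\,.\]
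By Lemma \ref{Lem:MatrixUnits}, the second factor is a line spanned by an
isomorphism. The bimodules $\Hom(T_z,T_y)$ list the simple $A$-bimodules without
repetition, so $F$ is an equivalence of categories. Next consider the map
$F(S_{yz})\otimes_AF(S_{z'w})\to F(S_{yz}\otimes S_{z'w})$. Both sides vanish if
$z\neq z'$. If $z=z'$, then it is a nonzero multiple of the composition map
\[\Hom(T_z,T_y)\otimes_A\Hom(T_w,T_z)\longrightarrow\Hom(T_w,T_y)\,,\]
which is bijective. By additivity the claim follows.

\smallskip
\emph{Step 3: descent.} For $X\in\s C$ we have ${}^gX=X$, so for $f\in F(X)$ we
can define
\[g\cdot f\;=\;(u_g\otimes\id_X)\circ(\id_{E_g}\otimes{}^gf)\circ u_g^{-1}
\;\in\;F(X)\,.\]
This is semilinear in $f$ and locally constant in $g$. By \eqref{Eqn:Descent},
\[g\cdot(h\cdot f)=(u_{gh}\otimes\id)(\mu_{g,h}\otimes\id)
(\id\otimes\id\otimes{}^{gh}f)(\mu_{g,h}\otimes\id)^{-1}u_{gh}^{-1}
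=(gh)\cdot f\,.\]
The operator $f\mapsto1\cdot f$ is thus idempotent. It is injective because
$E_1\cong\1_x$, so it is the identity. We therefore have a semilinear action of
$\Gamma$ with open stabilizers. It is natural in $X\in\s C$ and fixes $\id_W$,
and cancelling $u_g^{-1}u_g$ shows that
$(g\cdot f)*(g\cdot f')=g\cdot(f*f')$.

Consequently $B=A^\Gamma$ is a $\bb K$-algebra, and $H(X)=F(X)^\Gamma$ defines a
lax monoidal functor $H:\s C\to B\Bim$. Lemma \ref{Lem:Speiser} gives
$H(X)\otimes_{\bb K}\Ks=F(X)$. In particular $\overline B=A$, so $B$ is nonzero
and separable. By Step 2, the linear maps
\begin{gather*}
\Hom_{\s C}(X,Y)\longrightarrow\Hom_{B\Bim}\big(H(X),H(Y)\big)\,,\\
H(X)\otimes_BH(Y)\longrightarrow H(X\otimes Y)
\end{gather*}
become bijective after tensoring with $\Ks$, so they are bijective. Thus $H$ is
fully faithful and monoidal.

Finally, let $Q$ be a simple $B$-bimodule. Every simple $A$-bimodule occurs in
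$F(X_0)$, so $\Hom(Q,H(X_0))\otimes_{\bb K}\Ks\neq0$. Since $B\Bim$ is
semisimple, $Q$ is a summand of $H(X_0)$. Since $H$ is fully faithful and
idempotents split in $\s C$, it follows that $Q$ is in the essential image of
$H$. Hence $H$ is a monoidal equivalence, and $\s C\sim\Vec_{\bb K}$ by Lemma
\ref{Lem:Trivial}.
\end{proof}

The classification now requires no further computation.

\begin{theorem}\label{Thm:Main}
Let $\bb K$ be any field. Each category $\Vec_{\bb L}^\omega(G)$ is invertible,
and $\omega\mapsto[\Vec_{\bb L}^\omega(G)]$ induces a homomorphism
$\psi_{\bb L}:H^3(G;\bb L^\times)\to\Inv(\bb K)$. These homomorphisms are
compatible with inflation, and the resulting map
$\Psi:H^3(\bb K;\bb G_m)\to\Inv(\bb K)$ is an isomorphism.
\end{theorem}

\begin{proof}
Say that $\s C$ \emph{realizes} $\beta\in H^3(\bb K;\bb G_m)$ if it has matrix
type and some frame of $\s C$ has its cocycle in the class $\beta$. Every class
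is inflated from a finite Galois extension, so every class is realized, by Lemma
\ref{Lem:Examples}.

Let $\s C$ realize $\beta$ and let $\s C'$ realize $\beta'$. Choose $\s D$
realizing $\beta^{-1}$. By Lemma \ref{Lem:Frames}(iii) and Theorem
\ref{Thm:Criterion} we have $\s C\boxtimes\s D\sim\Vec_{\bb K}$, so $\s C$ is
invertible with inverse $\s D$. By the same two results,
\[\s C'\sim\s C\iff\s C'\boxtimes\s D\sim\Vec_{\bb K}\iff\beta'=\beta\,.\]
Sending $\beta$ to the Morita class of any category that realizes it is
therefore a well-defined injection $\Psi:H^3(\bb K;\bb G_m)\to\Inv(\bb K)$. It
is a homomorphism by Lemma \ref{Lem:Frames}(iii). It is surjective by Lemmas
\ref{Lem:MatrixType} and \ref{Lem:Frames}(i).

By Lemma \ref{Lem:Examples}, the category $\Vec_{\bb L}^\omega(G)$ realizes
$\infl[\omega]$. So it is invertible, and its Morita class is
$\Psi(\infl[\omega])$. That is, $\psi_{\bb L}=\Psi\circ\infl$, which gives all
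the remaining assertions.
\end{proof}

The proof also gives a test for invertibility and a formula for $\Psi^{-1}$.

\begin{corollary}
A multi-fusion category $\s C$ is invertible if and only if it has matrix type.
In that case $\Psi^{-1}[\s C]$ is the class of the cocycle \eqref{Eqn:Omega} of
any frame, and $\s C$ is Morita equivalent to a fusion category
$\Vec_{\bb L}^\omega(G)$. Two categories of this last form are Morita equivalent
exactly when their cocycles become cohomologous after inflation to some common
finite Galois extension.
\end{corollary}

\section{Relation to earlier proofs}\label{Sec:Comparison}

The argument of \cite[\S\S3--5]{SS} stays over $\bb K$ and moves a category
within its Morita class until it has the form $\Vec_{\bb L}^\omega(G)$. Each
move needs its own Morita equivalence. The shape of the final category is then
determined from the triviality of its Drinfeld center, and injectivity of $\Psi$
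is obtained by identifying an associator with the Teichm\"uller cocycle and
invoking \cite[Thm 7.1]{EM}. D\'ecoppet and Sanford \cite{DS} later extended
categorical inflation to tensor $2$-categories in characteristic zero, and used
it to prove injectivity of the analogous map on $H^4$.

In the proof above the category is never moved, and the only Morita equivalence
that appears is the one between $B\Bim$ and $\Vec_{\bb K}$. The count in Lemma
\ref{Lem:MatrixType} replaces the analysis of the center. Working with locally
constant functions on $\Gamma$ replaces categorical inflation. The first half of
the proof of Theorem \ref{Thm:Criterion} replaces the Teichm\"uller theory.

The spectral sequence in \cite[\S6]{SS}, which is credited there to Reutter and
is modeled on a computation of Johnson-Freyd \cite{JF}, is closer in spirit to
our approach. It takes as inputs the vanishing of $\Inv(\Ks)$ and the
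identification of the Morita $3$-groupoid over $\bb K$ with the homotopy fixed
points of the one over $\Ks$, and it does not produce fusion representatives.
Informally, Lemma \ref{Lem:MatrixType} and Theorem \ref{Thm:Criterion} are the
parts of those two inputs that the classification needs. Once they are stated in
terms of matrix units, they can be proved by linear algebra.

\end{document}
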